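\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Io}{\mathring{I}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\SingS}{SS}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
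\DeclareMathOperator{\proj}{pr}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{pr}[subsubsection]{Proposition}
\newtheorem{lm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Whittaker coefficients: a short proof]{A short proof of the non-vanishing of quantum Whittaker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogdanova proved that, for $G$ adjoint, a non-zero cuspidal twisted sheaf on $\Bun_G$ with nilpotent singular support has a non-zero Whittaker coefficient. We give a short proof of this theorem and of its tempered version, valid at every level. It rests on one explicit Morse function and on Artin vanishing for Hecke modifications at many points.
\end{abstract}

\maketitle

\tableofcontents

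\section{Introduction.}

\subsubsection{} A cusp form on $\GL_n$ can be recovered from its Whittaker coefficients. Other groups carry non-zero cusp forms whose Whittaker coefficients all vanish (\cite{HPS}). F\ae rgeman and Raskin (\cite{FR}) showed that such examples do not exist among D-modules on $\Bun_G$.

\subsubsection{} In the quantum geometric Langlands program the D-modules are twisted by a level $\kappa$, and there are too few Hecke operators to repeat the argument of \cite{FR}. Bogdanova (\cite{Bo1}) found a microlocal substitute. She studies generalized Kostant slices by means of Zastava spaces, shows that they meet suitable parts of the nilpotent cone cleanly, and applies a twisted form of a theorem of Nadler and Taylor (\cite{NT}). The purpose of this note is to reach the same conclusion by a shorter route.

\subsection{Main result.}

\subsubsection{} Let $\Shv_{\kappa,\Nilp}(\Bun_G)$ be the category of $\kappa$-twisted ind-regular holonomic complexes with nilpotent singular support. Its objects need not be bounded or constructible. The coefficient functors $\coeff_D$ are recalled in Section \ref{coeffs}.

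\begin{thm}\label{main}
Let $G$ be adjoint and let $\kappa$ be any level. Suppose that $\cF\in\Shv_{\kappa,\Nilp}(\Bun_G)$ satisfies $\coeff_D(\cF)=0$ for every $\check\Lambda^+$-valued divisor $D$.
\begin{enumerate}
\item If $\cF$ is cuspidal, then $\cF=0$.
\item In general, $\cF$ is Whittaker-anti-tempered at every point of the curve.
\end{enumerate}
\end{thm}

For rational $\kappa$, part (1) is \cite[Theorem 1.2.2]{Bo1}. Part (2) is the conservativity on the tempered quotient proved in \cite[Theorem 6.1.1]{Bo1}.

\begin{rem}
In \cite[Section 6.3]{Bo1}, part (2) is extended to all twisted D-modules, conditionally on a conjecture of Gaitsgory and Lysenko. In \cite{Bo2} it is extended to semisimple groups. Both extensions take (2) as their input, and we do not revisit them. At irrational levels the preprint \cite{OA} obtains much stronger results by deforming the ordinary geometric Langlands equivalence. Its method excludes rational levels.
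\end{rem}

\subsection{Outline of the argument.} As in \cite{FR} and \cite{Bo1}, we pass through sheaves whose singular support consists of irregular Higgs fields. There are three steps.

\subsubsection{} First, we show that $\SingS(\cF)$ is irregular if all coefficients of $\cF$ vanish. Otherwise, following \cite{Bo1}, one finds a $\bG_m$-fixed Higgs bundle $\lambda_D$ of minimal degree in $\SingS(\cF)$, and it is a smooth point. As in \cite[Theorem 2.2.2]{NT}, the $\bG_m$-flow turns $\coeff_D$ into the Morse group of a real function.

The new point is the choice of this function. Nadler and Taylor subtract from $\re\psi_D$ the squared norm of the coordinates of weight $\leq 0$. We also \emph{add} the squared norm of the coordinates of weight $>0$. The Morse group does not change, but the function becomes transversal to \emph{every} $\bG_m$-stable conic Lagrangian that is smooth at $\lambda_D$. The proof is the single computation \eqref{positive}. Kostant slices, Zastava spaces, clean intersections and Maslov index calculations are then unnecessary.

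\subsubsection{} Second, we show that irregular sheaves are anti-tempered. In \cite{FR} this is derived from theorems of Losev, and \cite{Bo1} adapts that proof. The closest earlier argument is due to Taylor (\cite{Ta}), who treats untwisted sheaves using singular support estimates and the big tilting sheaf. We use his principle that irregularity survives averaging; the estimate we need for Hecke functors goes back to \cite{NY}. In place of the tilting sheaf we average over the kernel of the Whittaker character, as in the Kirillov model (\cite{Ga}). The result is automatically equivariant for the remaining $\bG_a$.

\subsubsection{} Third, we show that an irregular cuspidal sheaf is zero. Without a twist this follows from the second step and Beraldo's theorem that cuspidal objects are tempered (\cite{Be}), whose proof uses derived Satake. The twisted implication is left implicit in \cite{Bo1}. We prove what is needed directly. Averaging an irregular sheaf at $n$ points raises cohomological degrees by at least $n$. On cuspidal sheaves it raises them by a bounded amount, because the space of isomorphisms of two bundles over a punctured curve is ind-affine. The idea of exploiting that space is Beraldo's.

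\subsubsection{} No result of \cite{Bo1}, \cite{FR}, \cite{NT}, \cite{Ta} or \cite{Be} is used below.

\subsection{Notations and conventions.}

\subsubsection{Lie theory.} We work over $\bC$. Let $X$ be a smooth connected projective curve with canonical bundle $\omega$, and let $G\neq 1$ be an adjoint group. Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$. Write $\alpha_i$ for the simple roots, $2\rho$ for the sum of the positive roots, $\check\Lambda^+$ for the dominant coweights, and $\check\rho$ for the coweight with $\langle\alpha_i,\check\rho\rangle=1$ for all $i$.

We identify $\fg^*$ with $\fg$ by an invariant form. Fix non-zero $f_i\in\fg_{-\alpha_i}$, put $f=\sum f_i$, and let $\chi:N\to\bG_a$ be the character with differential $f$. The irregular elements of $\fg$ form a closed invariant cone. For $c\neq0$ every element of $cf+\fb$ is regular (\cite{Ko}).

\subsubsection{Twisted sheaves.} The twisting attached to $\kappa$ is a product of complex powers of the determinant line bundles of the simple factors of $\fg$. We write $\cL$ for any one of these line bundles. Trivializing them on a chart turns twisted D-modules into ordinary ones.

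As in \cite{Bo1}, $\Shv_\kappa$ is the category of twisted D-modules which, on affine charts, are colimits of regular holonomic complexes. It carries the usual t-structure. For $\pi$ smooth of relative dimension $e$, the functor $\pi^![-e]$ is t-exact. For $\pi$ affine, $\pi_!$ is left t-exact (Artin vanishing). We use the Riemann--Hilbert correspondence freely on charts.

\subsubsection{Singular support.}\label{devissage} Over a quasi-compact open substack, each cohomology module of $\cF\in\Shv_\kappa$ is the filtered union of its regular holonomic submodules. We let $\SingS(\cF)$ be the union of the singular supports of all these submodules.

Every functor below is continuous. Over a quasi-compact part of its target, it has bounded amplitude and depends only on a quasi-compact part of its source. Therefore vanishing and t-exactness, on the subcategory cut out by a singular support condition, may be checked on regular holonomic modules satisfying that condition.

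Suppose that a connected group acts on a smooth variety, and that the singular support of a regular holonomic complex annihilates the vector fields of the action. Then the complex is locally constant along orbits. If the group is $\bG_a^n$, the complex is equivariant. Both facts follow from \cite[Proposition 5.4.5]{KS} applied to the action map.

\section{Generalities.}

\subsection{Higgs bundles.}\label{higgs}

\subsubsection{} A point of $T^*\Bun_G$ is a pair $(\cP,\phi)$ with $\phi\in\Gamma(X,\fg_\cP\otimes\omega)$. We call $\phi$ \emph{irregular} if all its values are irregular. The closed substack $\Nilp$ of nilpotent Higgs fields is isotropic (\cite{Gi}, \cite[Appendix D]{AGKRRV}). Hence, for $\cF\in\Shv_{\kappa,\Nilp}(\Bun_G)$, the set $\SingS(\cF)$ is a union of Lagrangian irreducible components of $\Nilp$. In particular it is closed.

Since $G$ is adjoint, a $\check\Lambda^+$-valued divisor $D$ is the same as a collection of effective divisors $D_i=\langle\alpha_i,D\rangle$. Let $\cP_D=\check\rho(\omega)(-D)$ be the $T$-bundle with $\alpha_i(\cP_D)=\omega(-D_i)$. Let $\sigma_i$ be the canonical section of $\cO(D_i)$, and put
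$$\lambda_D:=\Bigl(\cP_D\times^TG,\ \sum_i\sigma_if_i\Bigr)\in\Nilp.$$

\subsubsection{} Write $4\rho=\sum m_i\alpha_i$ and $m=\sum m_i$. Let $R$ be the irreducible representation of highest weight $2\rho$. If $\xi\in\fn^-$ has simple components $c_if_i$, then for weight reasons
$$\xi^m=\Bigl(\prod_i c_i^{m_i}\Bigr)f^m\quad\text{in }\End(R).$$
By $\mathfrak{sl}_2$-theory $f^m$ is non-zero. It spans the lowest weight line of $\End(R)$, whose stabilizer is $B^-$. Thus a nilpotent element $\xi$ is regular if and only if $\xi^m\neq0$. In that case the line $\bC\xi^m$ determines the unique Borel subalgebra containing $\xi$.

For $(\cP,\phi)\in\Nilp$, let $\ell(\phi)$ be the degree of the zero divisor of $\phi^m\in\Gamma(X,\End(R)_\cP\otimes\omega^m)$. We put $\ell(\phi)=\infty$ when $\phi^m=0$, that is, when $\phi$ is irregular. The following lemma is a form of the description of generically regular Higgs fields in \cite[Section 2.10]{BD}.

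\begin{lm}\label{strata}
The function $\ell$ is upper semicontinuous. For $d<\infty$, the reduced substack $\Nilp_d=\{\ell=d\}$ is smooth. The closure of the scaling orbit of any of its points contains some $\lambda_D\in\Nilp_d$.
\end{lm}

\begin{proof}
The zero scheme of $\phi^m$ is proper over $\Nilp$, and $\ell$ is the length of its fibers. This gives semicontinuity.

Let $\widetilde\Nilp_d$ classify $B^-$-bundles $\cP$ with a section $\phi$ of $\fn^-_\cP\otimes\omega$ whose simple components $\phi_i$ are non-zero, with divisors $D_i$ satisfying $\sum m_i\deg D_i=d$. Its deformations are controlled by the hypercohomology of
$$\ad\phi:\fb^-_\cP\longrightarrow\fn^-_\cP\otimes\omega .$$
This map is generically surjective, so $H^2$ vanishes and $\widetilde\Nilp_d$ is smooth.

We construct an inverse to $\widetilde\Nilp_d\to\Nilp_d$. Over the reduced stack $\Nilp_d$ the zero scheme of $\phi^m$ is finite with fibers of constant length. It is therefore flat, hence a relative Cartier divisor. Dividing $\phi^m$ by its equation gives a line subbundle of $\End(R)_\cP$. This line lies in the closed orbit $G/B^-\subset\bP(\End R)$, because it does so on a dense open set. It defines the required $B^-$-reduction.

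Finally, take a point of $\widetilde\Nilp_d$. The sections $\phi_i$ identify its induced $T$-bundle with $\cP_D$. As $z\to0$, conjugation by $\check\rho(z)^{-1}$ contracts $B^-$ to $T$, and $z^{-1}\Ad_{\check\rho(z)^{-1}}\phi$ tends to $\sum\phi_i$. We obtain a map $\bA^1\to\Nilp_d$ with value $(\cP,z^{-1}\phi)$ at $z\neq0$ and value $\lambda_D$ at $0$.
\end{proof}

\begin{cor}\label{smooth point}
If $\cF\in\Shv_{\kappa,\Nilp}(\Bun_G)$ and $\SingS(\cF)$ is not irregular, then some $\lambda_D$ is a smooth point of $\SingS(\cF)$.
\end{cor}

\begin{proof}
Let $d<\infty$ be the minimum of $\ell$ on $\SingS(\cF)$. Since $\SingS(\cF)$ is closed and conic, it contains some $\lambda_D\in\Nilp_d$. By semicontinuity and minimality, $\SingS(\cF)$ lies in $\Nilp_d$ near $\lambda_D$. The first is Lagrangian and the second is smooth and isotropic, so they coincide near $\lambda_D$.
\end{proof}

\subsection{Coefficient functors.}\label{coeffs}
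Let $\Bun_N^{\omega(-D)}$ classify $B$-bundles whose induced $T$-bundle is identified with $\cP_D$, and let $p$ be its map to $\Bun_G$. The line bundles $p^*\cL$ are canonically constant. Let $\psi_D$ be the function
$$\Bun_N^{\omega(-D)}\longrightarrow\prod_iH^1(X,\omega(-D_i))\xrightarrow{\ \sum\ }H^1(X,\omega)=\bA^1 .$$
Up to a cohomological shift, which will play no role,
$$\coeff_D(\cF)=C_{\dR}\bigl(\Bun_N^{\omega(-D)},\ p^!\cF\otimes\psi_D^!\exp\bigr).$$

\subsection{Cuspidal objects.}
An object $\cF$ is \emph{cuspidal} if $\mathsf q_*\mathsf p^!\cF=0$ for every proper parabolic $P$ with Levi quotient $L$, where $\Bun_G\xleftarrow{\mathsf p}\Bun_P\xrightarrow{\mathsf q}\Bun_L$. We need only the easy half of \cite[Proposition 1.4.6]{DG2}. We recall its proof, which is insensitive to the twist.

\begin{lm}\label{support}
There is a quasi-compact open $j:U\hookrightarrow\Bun_G$ such that $\cF=j_*j^*\cF$ for every cuspidal $\cF$.
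\end{lm}

\begin{proof}
Consider the open part of $\Bun_L$ where the bundle associated with the nilradical of $P$ has no $H^1$. Over it, $\mathsf q$ is a gerbe for a unipotent group, so $\mathsf q_*$ is an equivalence. Hence $\mathsf p^!\cF$ vanishes on the corresponding open part of $\Bun_P$.

Let $g$ be the genus of $X$. Suppose that the Harder--Narasimhan coweight $\mu$ of a bundle satisfies $\langle\alpha_i,\mu\rangle>\max(0,2g-2)$ for some $i$. Then the bundle lies in the image of this open part, for the maximal parabolic attached to $i$. The remaining bundles lie in a quasi-compact open $U$. The $!$-restriction of $\cF$ to the complement of $U$ is therefore zero.
\end{proof}

\subsection{Microstalks.}
We use the following standard fact about Morse groups.

\begin{thm}[\cite{KS}]\label{morse}
Let $Y$ be a complex manifold, $\Lambda\subset T^*Y$ a closed conic complex Lagrangian, and $\lambda\in T^*_yY$ a smooth point of $\Lambda$. Let $F$ be a smooth real function with $F(y)=0$, such that the graph of $dF$ meets $\Lambda$ transversally at $\lambda$. Then there is an integer $k$ with the following property. For every perverse sheaf $M$ with $\SingS(M)\subset\Lambda$, the complex $(R\Gamma_{\{F\geq0\}}M)_y$ is concentrated in degree $k$. Its dimension is the multiplicity at $\lambda$ of the characteristic cycle of $M$.
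\end{thm}

By \cite[Proposition 7.5.3]{KS} the complex is independent of $F$ up to shift. When $F$ is the real part of a holomorphic function, the statement is the t-exactness of vanishing cycles together with the local index formula (\cite[Corollary 10.3.13 and Section 9.5]{KS}).

\section{Whittaker coefficients as microstalks.}

\subsection{A transversal function.}
Let $S$ be a smooth variety with trivial $\bG_m$-action, and fix $s\in S$. Let $V^-$ and $V$ be representations of $\bG_m$ with negative and positive weights respectively. Let $W\subset S\times V^-\times V$ be a $\bG_m$-stable open neighborhood of $o=(s,0,0)$. It contains $V=\{s\}\times\{0\}\times V$, and we denote this embedding by $i$.

Fix a non-zero linear function $\psi$ on $V$ with $\psi(z\cdot v)=z\psi(v)$, and regard it also as a function on $W$. Put
$$\Phi(\cF)=C_{\dR}(V,\ i^!\cF\otimes\psi^!\exp).$$

\begin{pr}\label{local}
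Let $\Lambda\subset T^*W$ be a closed conic $\bG_m$-stable Lagrangian having $\lambda=(o,d\psi)$ as a smooth point. Then a shift of $\Phi$ is t-exact on $\Shv_\Lambda(W)$. For a regular holonomic module $M\in\Shv_\Lambda(W)$, the dimension of $\Phi(M)$ is the multiplicity at $\lambda$ of the characteristic cycle of $M$.
\end{pr}

\begin{proof}
By Section \ref{devissage} it is enough to consider a regular holonomic module $M$. The Liouville form vanishes on $\Lambda$, so $\Lambda$ annihilates the vector field of the action. Thus $M$ is locally constant along orbits.

\smallskip
\emph{Step 1: removing the exponential.} The complex $\psi_*i^!M$ on $\bA^1$ is regular holonomic and lisse away from $0$. On such complexes consider the two functors
$$C_{\dR}(\bA^1,-\otimes\exp)\qquad\text{and}\qquad R\Gamma_{\{\re z\geq0\}}(\bC,-).$$
After a fixed shift, both send $\cO$ to zero, and both send the other simple objects ($\delta_0$ and the non-trivial Kummer modules) to a line in degree $0$. So both are t-exact, and their cohomology groups have the same dimensions. We may therefore replace $\Phi(M)$ by
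$$R\Gamma_Z(W,M),\qquad Z=\{v\in V:\re\psi(v)\geq0\}.$$

\smallskip
\emph{Step 2: flowing to a Morse group.} Shrink $S$ to an analytic coordinate neighborhood of $s$; this does not affect $R\Gamma_Z$. We then have coordinates $x_j$ on $W$, centered at $o$, of weights $\nu_j$. Let $\varepsilon_j=\pm1$ be the sign of $2\nu_j-1$, and define
$$F(x)=\re\psi(x)+\tfrac12\sum_j\varepsilon_j|x_j|^2 .$$
For real $z>0$ we have
$$z^{-1}F(z\cdot x)=\re\psi(x)+\tfrac12\sum_j\varepsilon_jz^{2\nu_j-1}|x_j|^2 .$$
This is non-decreasing in $z$. Its limit as $z\to0$ is negative (possibly $-\infty$) exactly when $x\notin Z$. In particular $F\geq0$ on $Z$.

For $\delta>0$ let $W_\delta=\{\sum_{\nu_j>0}|x_j|^2<\delta\}$. Every orbit of the group of positive reals in $W$ meets $W_\delta$ in a non-empty interval of values of $z$. By the previous paragraph, every such orbit in $W\setminus Z$ meets $W_\delta\cap\{F<0\}$ in a non-empty interval. Since $M$ is constant along these orbits, the restriction maps
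$$R\Gamma(W,M)\to R\Gamma(W_\delta,M),\qquad R\Gamma(W\setminus Z,M)\to R\Gamma(W_\delta\cap\{F<0\},M)$$
are isomorphisms (\cite[Proposition 3.7.3]{KS}). Hence $R\Gamma_Z(W,M)\cong R\Gamma_{\{F\geq0\}}(W_\delta,M)$, compatibly with shrinking $\delta$.

On $\{F\geq0\}$, the coordinates of weight $\leq0$ tend to zero with those of weight $>0$. So the sets $W_\delta\cap\{F\geq0\}$ form a basis of neighborhoods of $o$ in $\{F\geq0\}$, and
$$R\Gamma_Z(W,M)\cong(R\Gamma_{\{F\geq0\}}M)_o .$$

\smallskip
\emph{Step 3: transversality.} Let $\xi_j$ be the fiber coordinates on $T^*W$, and let $\Omega=\sum d\xi_j\wedge dx_j$. The action
$$z\cdot(x_j,\xi_j)=(z^{\nu_j}x_j,\ z^{1-\nu_j}\xi_j)$$
combines the given action with scaling. It preserves $\Lambda$ and fixes $\lambda$. So $T_\lambda\Lambda$ is a sum of weight spaces.

A tangent vector $v$ to the graph of $dF$ at $\lambda$ has components $x_j=u_j$ and $\xi_j=\varepsilon_j\bar u_j$. Let $v_+$ be its part of positive weight. It consists of the components $x_j$ with $\nu_j>0$ and the components $\xi_j$ with $\nu_j\leq0$. Therefore
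\begin{equation}\label{positive}
\Omega(v,v_+)=\sum_{\nu_j>0}\varepsilon_j\bar u_ju_j-\sum_{\nu_j\leq0}\varepsilon_j\bar u_ju_j=\sum_j|u_j|^2 .
\end{equation}
If $v\in T_\lambda\Lambda$, then also $v_+\in T_\lambda\Lambda$, so \eqref{positive} vanishes and $v=0$. Thus the graph of $dF$ is transversal to $\Lambda$ at $\lambda$, and Theorem \ref{morse} applies.
\end{proof}

\subsection{A chart on $\Bun_G$.}

\begin{thm}\label{microstalk}
Let $\Lambda\subset T^*\Bun_G$ be a closed conic Lagrangian having $\lambda_D$ as a smooth point. Then a shift of $\coeff_D$ is t-exact on $\Shv_{\kappa,\Lambda}(\Bun_G)$. If $\cF$ lies in this category and $\lambda_D\in\SingS(\cF)$, then $\coeff_D(\cF)\neq0$.
\end{thm}

\begin{proof}
Choose a point $x\in X$ with local coordinate $t$. Choose a smooth map from an affine variety $S$ to $\Bun_T$, sending a point $s$ to $\cP_D$. After shrinking $S$, trivialize the resulting family of $T$-bundles on the formal disc at $x$.

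For each root $\alpha$, pick a subspace $V_\alpha\subset\fg_\alpha((t))$ mapping isomorphically onto $H^1(X,(\fg_\alpha)_{\cP_D})$. Let $\bG_m$ act on it with weight $\langle\alpha,\check\rho\rangle$. Put $V=\bigoplus_{\alpha>0}V_\alpha$ and $V^-=\bigoplus_{\alpha<0}V_\alpha$. Regluing the induced $G$-bundles at $x$ by the loop $e^ue^v$, with $u\in V^-$ and $v\in V$, defines a map
$$\pi:S\times V^-\times V\longrightarrow\Bun_G .$$
It is $\bG_m$-invariant, because $\check\rho(z)$ is an automorphism of every $T$-bundle. Its differential at $o$ is onto $H^1(X,\fg_{\cP_D})$. Hence $\pi$ is smooth on a $\bG_m$-stable open neighborhood $W$ of $o$. Shrinking $S$ again, we trivialize the line bundles $\pi^*\cL$.

The restriction $\pi|_V$ factors through a map $b:V\to\Bun_N^{\omega(-D)}$. We claim that $b$ is a composition of torsors under vector groups. Indeed, build up $N$ by adding the roots of height $h=1,2,\dots$ in turn. The roots added at each stage are central. Let $H^0$ and $H^1$ be the cohomology groups of the corresponding vector bundle. Then the target of $b$ is replaced by a torsor under $H^1\times BH^0$, and the source is replaced, compatibly, by its product with $H^1$. Since $H^1\to H^1\times BH^0$ is an $H^0$-torsor, the claim follows.

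Consequently $b^!$ preserves de Rham cohomology up to a fixed shift. The function $\psi=\psi_D\circ b$ is linear of weight one. Any two trivializations of a line bundle on $V$ differ by a constant, so our trivializations of the twisting agree there. Thus, up to shift,
$$\coeff_D(\cF)\cong\Phi(\pi^!\cF).$$

By Serre duality, the pullback of the covector $\lambda_D$ to $T^*_oW$ is $d\psi$. So the pullback of $\Lambda$ to $T^*W$ satisfies the hypotheses of Proposition \ref{local}. This proves t-exactness.

If $\lambda_D\in\SingS(\cF)$, then some cohomology module of $\pi^!\cF|_W$ has a regular holonomic submodule $M$ with $(o,d\psi)\in\SingS(M)$. Then $\Phi(M)\neq0$. By t-exactness it embeds in a cohomology group of $\coeff_D(\cF)$.
\end{proof}

\section{Sheaves with irregular singular support.}

In this section the singular support need not be nilpotent.

\subsection{Two averaging functors.}

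\subsubsection{} Let $I\supset\Io\supset\Io'$ be the preimages in $L^+G$ of $B\supset N\supset\ker\chi$. In the affine Grassmannian consider the orbits
$$O=\Io\cdot t^{\check\rho}\quad\supset\quad O'=\Io'\cdot t^{\check\rho}.$$
Both are affine spaces. The stabilizer of $t^{\check\rho}$ in $L^+G$ maps into $B^-$, so its intersection with $\Io$ lies in $\Io'$. Hence, if $\bG_a\subset N$ is a simple root subgroup, the action gives an isomorphism $\bG_a\times O'\cong O$. Since $L^+B^-$ fixes $t^{\check\rho}$, the group $L^+N$ is already transitive on $O$.

\subsubsection{} Fix distinct points $x_1,\dots,x_n\in X$ with local coordinates. Let $\cY$ classify $G$-bundles with a level structure of order $r$ at each $x_l$. Here $r$ is so large that the $r$-th congruence subgroup acts trivially on the closure $\overline O$ and on the determinant lines over it. Hecke modification defines a map
$$a:\cY\times\overline O^{\,n}\longrightarrow\Bun_G ,$$
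which is invariant under the diagonal action of $\Io^n$. The map
$$q=(a,\proj_2):\cY\times\overline O^{\,n}\longrightarrow\Bun_G\times\overline O^{\,n}$$
is smooth.

The line bundle $a^*\cL$ is the external product of the pullback of $\cL$ to $\cY$ with $L^+G$-equivariant line bundles on the factors $\overline O$. The latter are $\Io$-equivariantly trivial on $O$, because stabilizers in $\Io$ are pro-unipotent. So we may define $A,A':\Shv_\kappa(\Bun_G)\to\Shv_\kappa(\cY)$ by
$$A(\cF)=\proj_!\bigl(a^!\cF|_{\cY\times O^n}\bigr)[-e],\qquad A'(\cF)=\proj_!\bigl(a^!\cF|_{\cY\times O'^n}\bigr)[-e].$$
Here $\proj$ is the projection to $\cY$, restrictions are $!$-restrictions, and $e$ is the relative dimension of $a$ on $\cY\times O^n$.

The closed embedding $O'\subset O$ gives a natural transformation
$$\theta:A'\longrightarrow A .$$
The object $A'(\cF)$ is $(\Io')^n$-equivariant. The decomposition $O=\bG_a\times O'$ identifies $A(\cF)$ with $\Av_!^{\bG_a^n}A'(\cF)$, and $\theta$ with the unit of adjunction.

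Let $q^\circ$ be the t-exact shift of $q^!$. By smooth base change,
\begin{equation}\label{kernel}
A(\cF)=\proj_*\,q^\circ(\cF\boxtimes\cK),
\end{equation}
where now $\proj:\cY\times\overline O^{\,n}\to\cY$ is proper, and $\cK$ is the $!$-extension of the trivial rank one twisted D-module on $O^n$. In particular $\cK$ lies in degrees $\leq0$. The same formula holds for $A'$, with a kernel extended from $O'^n$. In both formulas $\overline O$ may be replaced by a resolution of singularities that is an isomorphism over $O$.

\begin{lm}\label{bounds}
Let $j:U\hookrightarrow\Bun_G$ be a quasi-compact open substack.
\begin{enumerate}
\item The functor $A$ is conservative.
\item The functor $A'$ sends $\Shv_\kappa^{\geq0}$ into $\Shv_\kappa^{\geq n}$.
\item There is an integer $c$, independent of $n$, such that $A\circ j_*$ sends $\Shv_\kappa^{\leq0}$ into $\Shv_\kappa^{\leq c}$.
\end{enumerate}
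\end{lm}

\begin{proof}
(1) Let $\Bun_G^I$ classify bundles with a $B$-reduction at each $x_l$. In the extended affine Weyl group, let $w$ be the shortest element of the coset of $t^{\check\rho}$ modulo the finite Weyl group. Then $IwI/I\to O$ is an isomorphism. So, up to shift, $A$ is the composite of three functors: pullback to $\Bun_G^I$, the $!$-transform along the correspondence of pairs in relative position $w$ at each $x_l$, and pullback to $\cY$. The two pullbacks are conservative.

A reduced expression for $w$ writes the middle functor as a composite of automorphisms and twisted Radon transforms along $\bP^1$-fibrations. The kernel of each such transform lives on the complement of the diagonal. It is classical that these transforms are invertible, with the corresponding $*$-transforms as inverses (\cite{BB}). (The kernel of the composite vanishes off the diagonal, because a rank one local system on $\bP^1\setminus\{0,\infty\}$, extended by $!$ at one point and by $*$ at the other, has no cohomology.)

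(2) On $\cY\times O'^n$ the map $a$ is smooth of relative dimension $e-n$, and $\proj$ is affine. Apply Artin vanishing.

(3) Let $c$ be the cohomological dimension of quasi-coherent sheaves on $U$. It is finite by \cite[Theorem 1.4.2]{DG1}. The map
$$(\proj,a):\cY\times\overline O^{\,n}\longrightarrow\cY\times\Bun_G$$
is affine. Indeed, its fiber over $(\cP_1,\cP_2)$ classifies isomorphisms $\cP_1\cong\cP_2$ away from the $x_l$, with relative position in $\overline O$ at each $x_l$. These form a closed subscheme of the affine scheme of pairs of maps $\fg_{\cP_1}\rightleftarrows\fg_{\cP_2}$ with bounded poles, and the same holds in families. It follows that $\proj:a^{-1}(U)\to\cY$ has quasi-coherent cohomological dimension at most $c$.

Now let $\cF_U\in\Shv_\kappa(U)^{\leq0}$. By \eqref{kernel} and smooth base change, $A(j_*\cF_U)$ is the direct image along $a^{-1}(U)\to\cY$ of $q^\circ(\cF_U\boxtimes\cK)$, which lies in degrees $\leq0$. The direct image of a D-module is computed by the quasi-coherent direct image of its relative Spencer complex, which lies in non-positive degrees. This gives the bound.
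\end{proof}

\begin{pr}\label{kirillov}
If $\cF\in\Shv_\kappa(\Bun_G)$ has irregular singular support, then $A'(\cF)$ is $\bG_a^n$-equivariant. Equivalently, $\theta:A'(\cF)\to A(\cF)$ is an isomorphism.
\end{pr}

\begin{proof}
By Section \ref{devissage} we may assume that $\cF$ is a regular holonomic module. Let $\phi$ be a covector in $\SingS(A'(\cF))$. It is a Higgs field with poles at the $x_l$.

Apply the singular support estimates for smooth pullback and proper direct image (\cite[Propositions 5.4.4 and 5.4.5]{KS}) to \eqref{kernel} for $A'$, with $\overline O$ replaced by a resolution. They show that $\phi$ is the pullback of a covector in $\SingS(\cF)$ along $a(-,\gamma):\cY\to\Bun_G$, for some $\gamma\in\overline O^{\,n}$. This pullback does not change a Higgs field away from the $x_l$. So $\phi$ is irregular away from the $x_l$.

Since $A'(\cF)$ is $(\Io')^n$-equivariant, $\phi$ annihilates the Lie algebra of $\Io'$ at each $x_l$. Thus $\phi$ has at most a simple pole there, with residue in $c_lf+\fb$ for some $c_l\in\bC$. The residue is irregular, because the irregular elements form a closed cone. Hence $c_l=0$.

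This says that $\SingS(A'(\cF))$ annihilates the vector fields of $\bG_a^n$. As $A'(\cF)$ is regular holonomic, it is $\bG_a^n$-equivariant.
\end{proof}

\subsection{Whittaker-temperedness.}
Fix $x\in X$, and pull $\cF$ back to the moduli space of bundles with full level structure at $x$. Following \cite[Section 3.1]{Bo1}, we call $\cF$ \emph{Whittaker-anti-tempered} at $x$ if this pullback is killed by $\Av_!^{LN,\chi}$. Here $\chi$ is extended to $LN$ by taking the residue.

\begin{cor}\label{antitempered}
If $\cF\in\Shv_\kappa(\Bun_G)$ has irregular singular support, then it is Whittaker-anti-tempered at every point.
\end{cor}

\begin{proof}
Take $n=1$ and $x_1=x$. The functor $\Av_!^{LN,\chi}$ factors through $!$-averaging against $\chi$ over the subgroup $t^{-\check\rho}L^+Nt^{\check\rho}$. Recall that $L^+N$ is transitive on $O$. So, up to a shift and a translation by $t^{\check\rho}$, this partial average of $\cF$ is $\Av_!^{\bG_a,\chi}A'(\cF)$. It vanishes, because $A'(\cF)$ is $\bG_a$-equivariant and the exponential D-module on $\bG_a$ has no cohomology.
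\end{proof}

\subsection{The cuspidal case.}

\begin{thm}\label{cuspidal}
If $\cF\in\Shv_\kappa(\Bun_G)$ is cuspidal and has irregular singular support, then $\cF=0$.
\end{thm}

\begin{proof}
By Lemma \ref{support} we have $\cF=j_*j^*\cF$. Take $c$ as in Lemma \ref{bounds}(3), and choose $n>c$. Consider the triangle $\cF_1\to\cF\to\cF_2$ with
$$\cF_1=j_*\tau^{\leq-n}j^*\cF,\qquad\cF_2=j_*\tau^{>-n}j^*\cF .$$
Since $j_*$ is left t-exact, $\cF_2$ lies in degrees $>-n$. By Lemma \ref{bounds}(2), $A'(\cF_2)$ lies in degrees $>0$. So the top arrow of the commutative square
$$\begin{array}{ccc}
H^0A'(\cF_1)&\longrightarrow&H^0A'(\cF)\\[2pt]
\big\downarrow{\scriptstyle\theta}&&\big\downarrow{\scriptstyle\theta}\\[2pt]
H^0A(\cF_1)&\longrightarrow&H^0A(\cF)
\end{array}$$
is surjective. The right arrow is an isomorphism by Proposition \ref{kirillov}. By Lemma \ref{bounds}(3), $A(\cF_1)$ lies in degrees $\leq c-n<0$, so the lower left corner is zero.

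Hence $H^0A(\cF)=0$. The same argument applies to every shift of $\cF$, so $A(\cF)=0$. By Lemma \ref{bounds}(1), $\cF=0$.
\end{proof}

\section{Conservativity of Whittaker coefficients.}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\SingS(\cF)$ is not irregular. By Corollary \ref{smooth point} it has some $\lambda_D$ as a smooth point. Theorem \ref{microstalk}, applied with $\Lambda=\SingS(\cF)$, gives $\coeff_D(\cF)\neq0$, contrary to the hypothesis.

So $\SingS(\cF)$ is irregular. Part (1) now follows from Theorem \ref{cuspidal}, and part (2) from Corollary \ref{antitempered}.
\end{proof}

\end{document}
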